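# Distinguishing Fuchsian groups by counting cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Styron proved that two non-isomorphic finitely generated Fuchsian groups are distinguished by a finite quotient of explicitly bounded order. We give a short proof, with a better bound, that uses only the standard presentations and linear algebra over a finite field.

## 1. Introduction

A *Fuchsian group* here is a finitely generated, non-elementary, discrete subgroup of $\mathrm{PSL}_2(\mathbb R)$. A finite group *distinguishes* two groups if it is a quotient of exactly one of them.

### Previous results

Bridson, Conder and Reid [BCR] used profinite methods to prove that any two non-isomorphic Fuchsian groups are distinguished by some finite group. For triangle groups they also described such a group explicitly.

Chan and Styron [CS, Theorem 5.2] made the general case effective. Suppose that both groups have $k$ cone points, that $L$ is the least common multiple of all the cone orders, and that $b$ is the larger first Betti number. Their theorem gives a distinguishing group $Q$ with

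$$|Q|\ll (L+1)^{15+L^{15(b+k)}}. \tag{1}$$

To my knowledge, theirs is the only previous proof of such a bound. It compares Euler characteristics of divisors of the two signatures. This requires rank computations for matrices indexed by the divisors of $L$, and some computer-checked cases. It also uses Macbeath's results on $\mathrm{PSL}_2(q)$ and the Linnik–Xylouris bound for the least prime in an arithmetic progression.

### Results

**Theorem.** *Let $\Gamma$ and $\Lambda$ be non-isomorphic Fuchsian groups, each with first Betti number at most $b$ and with at most $k$ cone points. Let $L\ge2$ be a common multiple of all their cone orders, and let $q\equiv1\pmod{2L}$ be a prime power. Then $\Gamma$ and $\Lambda$ are distinguished by a finite group $Q$ with*

$$|Q|\le q^{\,3+(b+k)(2L+1)^2}.$$

*The group $Q$ has an elementary abelian normal subgroup whose quotient is a subgroup of $\mathrm{PSL}_2(q)$.*

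**Corollary.** *With $b,k,L$ as in the Theorem, $\Gamma$ and $\Lambda$ are distinguished by a finite group $Q$ with*

$$|Q|\le L^{14(b+k)L^3}\le (L+1)^{15+L^{15(b+k)}}.$$

*Proof.* Let $\ell$ be a prime factor of $2L-1$, and put $q=\ell^{\varphi(2L)}$. Then $q\equiv1\pmod{2L}$ by Euler's theorem, and $q\le(2L-1)^L\le L^{2L}$. Since $L\ge2$ and $b+k\ge1$, we have $3+(b+k)(2L+1)^2\le7(b+k)L^2$. This gives the first inequality. The second follows from $14(b+k)L^3\le L^{7+b+k}\le L^{15(b+k)}$. ∎

So (1) holds with implied constant $1$ and with a smaller exponent, and the two groups need not have the same number of cone points. The condition $L\ge2$ is automatic unless both groups are torsion-free. In that case one takes $L=2$, since (1) is false with $L=1$ (see §6).

### Method and credit

We map a Fuchsian group to $\mathrm{PSL}_2(q)$ and count cocycles with values in the binary forms of degree $2j$. A cone point of order $m$ contributes $2(j-\lfloor j/m\rfloor)$ to the dimension if its order is preserved, and never more. The new point is that two different signatures are separated by a single, easily found value of $j$, and that the resulting inequality of dimensions directly produces $Q$. This replaces the combinatorial analysis in [CS]. Since the order of $Q$ is bounded by a polynomial in $q$, no estimate on primes is needed either.

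The ingredients are classical, and we prove all of them.

- Lemma 1 is an easy instance of the trace method of Macbeath [M].
- The dimension formula in Lemma 2 is due to Weil [W]. Its evaluation on binary forms is familiar from Eichler–Shimura theory. Larsen, Lubotzky and Marion [LLM, §2] use it to study finite simple quotients of triangle groups.
- Lemma 3 is a variant of the standard link between cocycles and generation of semidirect products; compare [AG].
- The plan of extending a subgroup of $\mathrm{PSL}_2(q)$ by an abelian group is that of [CS].

## 2. Notation

**Presentations.** A Fuchsian group $\Gamma$ has a signature $(g;p;m_1,\dots,m_s)$. Here $g$ is the genus, $p$ is the number of punctures (cusps or funnels), and the $m_i\ge2$ are the cone orders. We have $2g-2+p+\sum(1-1/m_i)>0$, and therefore $2g+p+s\ge3$.

Write $[y,z]=y^{-1}z^{-1}yz$ and

$$P=\langle a_1,\dots,a_r,\ x_1,\dots,x_s\mid x_1^{m_1},\dots,x_s^{m_s}\rangle .$$

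The standard presentation of $\Gamma$ takes one of two forms.

- If $p>0$, put $\varepsilon=0$ and $r=2g+p-1$. Then $\Gamma=P$, and $r+s\ge2$.
- If $p=0$, put $\varepsilon=1$ and $r=2g$. Then $r+s\ge3$, and $\Gamma$ is the quotient of $P$ by the single relator
$$w=[a_1,a_2]\cdots[a_{r-1},a_r]\,x_1\cdots x_s .$$

In both cases $r$ is the first Betti number of $\Gamma$. The isomorphism type of $\Gamma$ depends only on $\varepsilon$, $r$ and the multiset $\{m_i\}$. For an integer $j\ge0$, define

$$f_\Gamma(j)=r(2j+1)+2\sum_{i=1}^s\left(j-\left\lfloor \frac{j}{m_i}\right\rfloor\right).$$

The corresponding data for $\Lambda$ are written $\varepsilon',r',s',m_i'$ and $f_\Lambda$.

**Binary forms.** Fix $L$ and $q$ as in the Theorem, and let $F=\mathbb F_q$. Then $q\ge5$, the characteristic of $F$ does not divide $2L$, and $F$ contains all $2L$-th roots of unity.

Let $u,v$ be the standard basis of $F^2$. Let $V_j=\mathrm{Sym}^{2j}(F^2)$ be the space of homogeneous polynomials of degree $2j$ in $u$ and $v$. It is a $\mathrm{PSL}_2(F)$-module of dimension $2j+1$. For a subgroup $G\le\mathrm{PSL}_2(F)$, put

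$$[G,V_j]=\sum_{\gamma\in G}(\gamma-1)V_j .$$

Suppose that $X\in\mathrm{SL}_2(F)$ is diagonalizable over $F$, with eigenvalues $\lambda^{\pm1}$. Its image $x\in\mathrm{PSL}_2(F)$ has the same order $d$ as $\lambda^2$. It acts diagonalizably on $V_j$, with eigenvalues $\lambda^{2e}$ for $-j\le e\le j$. Exactly $2\lfloor j/d\rfloor+1$ of these equal $1$, so

$$\dim\,(x-1)V_j=2\left(j-\lfloor j/d\rfloor\right). \tag{2}$$

This applies to every $x\in\mathrm{PSL}_2(F)$ whose order divides $L$. Indeed, a lift of $x$ satisfies $X^{2L}=1$, and so is diagonalizable over $F$.

## 3. A representation preserving the cone orders

Call a homomorphism defined on $\Gamma$ *smooth* if it sends each $x_i$ to an element of order exactly $m_i$.

**Lemma 1.** *There is a smooth homomorphism $\rho\colon\Gamma\to\mathrm{PSL}_2(F)$. If $\varepsilon=0$, it can be chosen so that its image $G$ satisfies $[G,V_1]=V_1$.*

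*Proof.* Put $n=r+s$. Choose $\lambda_1=\dots=\lambda_r$ in $F^\times\setminus\{\pm1\}$, and choose $\lambda_{r+i}\in F^\times$ of order $2m_i$ for $1\le i\le s$. For $t\in F$, set

$$X_1=\begin{pmatrix}\lambda_1&t\\0&\lambda_1^{-1}\end{pmatrix},\qquad
X_2=\begin{pmatrix}\lambda_2&0\\1&\lambda_2^{-1}\end{pmatrix},\qquad
X_i=\begin{pmatrix}\lambda_i&0\\0&\lambda_i^{-1}\end{pmatrix}\quad(3\le i\le n).$$

Each $X_i$ has the distinct eigenvalues $\lambda_i^{\pm1}$. In particular, $X_{r+i}$ has order $m_i$ in $\mathrm{PSL}_2(F)$.

*Suppose $\varepsilon=0$.* Take $t=0$, and send $a_1,\dots,a_r,x_1,\dots,x_s$ to $X_1,\dots,X_n$. Then $(X_1-1)V_1$ contains $u^2$ and $v^2$. Also

$$(X_2-1)u^2=(\lambda_2^2-1)u^2+2\lambda_2uv+v^2 .$$

Since $2\lambda_2\neq0$, it follows that $[G,V_1]=V_1$.

*Suppose $\varepsilon=1$,* so that $n\ge3$. With $\delta=\lambda_3\cdots\lambda_{n-1}$ (which is $1$ if $n=3$), we have

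$$\operatorname{tr}(X_1\cdots X_{n-1})=\delta t+\lambda_1\lambda_2\delta+(\lambda_1\lambda_2\delta)^{-1}.$$

Choose $t$ so that this equals $\lambda_n+\lambda_n^{-1}$, and redefine $X_n=(X_1\cdots X_{n-1})^{-1}$. Then $X_n$ still has eigenvalues $\lambda_n^{\pm1}$, and $X_1\cdots X_n=1$.

For $1\le i\le g$, the matrices $A_i=X_{2i-1}^{-1}$ and $X_{2i}$ have the same two distinct eigenvalues in $F$. An eigenbasis can be rescaled to have determinant $1$, so $X_{2i}=B_i^{-1}A_iB_i$ for some $B_i\in\mathrm{SL}_2(F)$. Thus $[A_i,B_i]=X_{2i-1}X_{2i}$. Hence the assignment

$$a_{2i-1}\mapsto A_i,\qquad a_{2i}\mapsto B_i,\qquad x_i\mapsto X_{r+i}$$

sends $w$ to $1$, and defines a smooth homomorphism. ∎

## 4. Counting cocycles

Let $\sigma\colon\Gamma\to\mathrm{PSL}_2(F)$ be any homomorphism, with image $G$, and let $\Gamma$ act on $V_j$ through $\sigma$. A *cocycle* is a map $c\colon\Gamma\to V_j$ such that

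$$c(yz)=c(y)+y\,c(z)\qquad\text{for all }y,z\in\Gamma.$$

Equivalently, $y\mapsto(c(y),\sigma(y))$ is a homomorphism $\Gamma\to V_j\rtimes G$. The cocycles form an $F$-vector space $Z^1_\sigma(\Gamma,V_j)$.

**Lemma 2.** *We have*

$$\dim Z^1_\sigma(\Gamma,V_j)\le f_\Gamma(j)-\varepsilon\dim[G,V_j],$$

*with equality if $\sigma$ is smooth.*

*Proof.* Write $V=V_j$. The order of $\sigma(x_i)$ divides $m_i$, and the right side of (2) is non-decreasing in $d$. So it suffices to prove Weil's formula

$$\dim Z^1_\sigma(\Gamma,V)=r\dim V+\sum_{i=1}^s\dim\,(x_i-1)V-\varepsilon\dim[G,V]. \tag{3}$$

A cocycle on $P$ is specified by its values on the generators. These are subject only to the conditions

$$c(x_i^{m_i})=(1+x_i+\dots+x_i^{m_i-1})\,c(x_i)=0 .$$

The operator in parentheses acts as $m_i\ne0$ on the fixed space of $x_i$, and as $0$ on the other eigenspaces. So the conditions say that $c(x_i)\in(x_i-1)V$. This proves (3) when $\varepsilon=0$.

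Now let $\varepsilon=1$. The cocycles on $\Gamma$ are the cocycles on $P$ with $c(w)=0$. It therefore remains to show that the linear map $c\mapsto c(w)$ has image $[G,V]$. We use the following observation.

$(*)$ *A subspace containing $(y-1)V$ is stable under $y$, and $y$ acts trivially on the quotient of $V$ by it.*

Write $w=w_1\cdots w_h$, where each block $w_i$ is one of the commutators or one of $x_1,\dots,x_s$. Let $W_i$ be the sum of the spaces $(y-1)V$ over the one or two generators $y$ occurring in $w_i$.

As $c$ varies, $c(w_i)$ ranges over exactly $W_i$. We have just seen this for a block consisting of one generator. For a block $w_i=[y,z]$, applying $c$ to $zy\,w_i=yz$ gives

$$zy\,c(w_i)=(y-1)c(z)-(z-1)c(y).$$

The right side ranges over $W_i$, which is stable under $zy$ by $(*)$.

Different blocks involve different generators, so the vectors $c(w_i)$ vary independently. Since $c(w)=\sum_i w_1\cdots w_{i-1}\,c(w_i)$, the image of $c\mapsto c(w)$ is

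$$W_1+w_1W_2+\dots+w_1\cdots w_{h-1}W_h .$$

By $(*)$, the element $w_1\cdots w_{i-1}$ acts trivially modulo $W_1+\dots+W_{i-1}$. By induction on $i$, the sum of the first $i$ terms is therefore $W_1+\dots+W_i$. So the image is $W_1+\dots+W_h$. This space lies in $[G,V]$, and every generator acts trivially modulo it, so it equals $[G,V]$. ∎

## 5. Proof of the Theorem

**Lemma 3.** *Let $\rho\colon\Gamma\to\mathrm{PSL}_2(F)$ be smooth, with image $G$. Suppose that for some $j\ge0$,*

$$f_\Gamma(j)-f_\Lambda(j)>(\varepsilon-\varepsilon')\dim[G,V_j]. \tag{4}$$

*Put $D=\dim Z^1_\rho(\Gamma,V_j)$. Then some subgroup $Q$ of $V_j^{\oplus D}\rtimes G$ is a quotient of $\Gamma$ but not of $\Lambda$.*

*Proof.* Let $c_1,\dots,c_D$ be a basis of $Z^1_\rho(\Gamma,V_j)$. Let $Q$ be the image of the homomorphism

$$\Gamma\to V_j^{\oplus D}\rtimes G,\qquad y\mapsto\big(c_1(y),\dots,c_D(y);\ \rho(y)\big).$$

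The group $Q$ acts on $V_j$ through its projection onto $G$. The $D$ coordinate maps $\pi_i\colon Q\to V_j$ are cocycles for this action. They are linearly independent, because they pull back to the $c_i$.

Suppose that $\theta\colon\Lambda\to Q$ is a surjective homomorphism, and let $\sigma\colon\Lambda\to Q\to G$ be the composite. Then $\sigma$ has image $G$, and the maps $\pi_i\circ\theta$ are $D$ linearly independent elements of $Z^1_\sigma(\Lambda,V_j)$. Applying Lemma 2 to $\rho$ and to $\sigma$ gives

$$f_\Gamma(j)-\varepsilon\dim[G,V_j]=D\le f_\Lambda(j)-\varepsilon'\dim[G,V_j].$$

This contradicts (4). ∎

*Proof of the Theorem.* We show that (4) holds for some $j\le L$, after interchanging $\Gamma$ and $\Lambda$ if necessary. In each case we first decide which group is called $\Gamma$, and then take $\rho$ and $G$ from Lemma 1 applied to that group.

**Case 1: $r\ne r'$.** Name the groups so that $r>r'$, and take $j=0$. The module $V_0$ is trivial, so (4) reads $r-r'>0$.

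**Case 2: $r=r'$ and $\varepsilon=\varepsilon'$.** The right side of (4) is $0$, so we only need a $j$ with $f_\Gamma(j)\ne f_\Lambda(j)$.

If $s\ne s'$, take $j=1$. Then $f_\Gamma(1)-f_\Lambda(1)=2(s-s')\neq0$.

If $s=s'$, let $j$ be the least integer that occurs a different number of times in the two lists of cone orders. It exists because $\Gamma\not\cong\Lambda$, and it divides $L$. We have

$$f_\Gamma(j)-f_\Lambda(j)=2\sum_i\lfloor j/m_i'\rfloor-2\sum_i\lfloor j/m_i\rfloor .$$

Cone orders less than $j$ cancel, and those greater than $j$ contribute nothing. What remains is twice the difference between the multiplicities of $j$, which is not zero.

**Case 3: $r=r'$ and $\varepsilon\ne\varepsilon'$.** Take $j=1$. The integers

$$f_\Gamma(1)-3\varepsilon=3r+2s-3\varepsilon\qquad\text{and}\qquad f_\Lambda(1)-3\varepsilon'=3r+2s'-3\varepsilon'$$

have opposite parity. So we can name the groups so that

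$$f_\Gamma(1)-f_\Lambda(1)>3(\varepsilon-\varepsilon').$$

If $\varepsilon=1$, this implies (4) because $\dim[G,V_1]\le3$. If $\varepsilon=0$, it is exactly (4), because $\dim[G,V_1]=3$ by Lemma 1.

In every case, Lemma 3 gives a distinguishing group $Q\le V_j^{\oplus D}\rtimes G$ with $j\le L$. The kernel of $Q\to G$ is elementary abelian. By Lemma 2, $D\le f_\Gamma(j)\le(b+k)(2j+1)$. Since $|G|\le q^3$,

$$|Q|\le q^{\,3+D(2j+1)}\le q^{\,3+(b+k)(2L+1)^2}. \qquad ∎$$

## 6. Remarks

**The proof is an algorithm.** Read $j$ off the two signatures, write down the matrices of Lemma 1, and solve the linear equations for the cocycles. Lemma 3 then gives explicit generators of $Q$.

For example, the triangle groups $(15,42,63)$ and $(21,21,90)$, considered in [CS], have the same abelianization and the same Euler characteristic. Here $j=15$, and the values of $f(15)$ are $88$ and $90$ respectively. So the construction gives a quotient of the second group that is not a quotient of the first.

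**The torsion-free case.** The statement in [CS] allows $k=0$. If the least common multiple of the empty set is read as $L=1$, the right side of (1) is the constant $2^{16}$, and the bound fails as $b\to\infty$.

Indeed, every group of order less than $2^b$ is generated by $b-1$ elements. It therefore cannot distinguish the free groups of ranks $b-1$ and $b$. So this case has to be read with $L\ge2$. Taking $L=2$ in the Corollary gives $|Q|\le2^{112b}$, which is optimal up to the constant in the exponent.

The list of groups in [CS] also admits $\mathbb Z$ and $\mathbb Z^2$ for convenience. These are distinguished from each other by $(\mathbb Z/2)^2$. They are distinguished from every torsion-free Fuchsian group by $S_3$, since such a group maps onto the free group of rank $2$.
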